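\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\CJ}{\mathrm{CJ}}

\title{Detonation Limits for the Reactive Euler Equations with Friction: Travelling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the reactive Euler equations with quadratic drag we construct travelling combustion waves at every speed below the Chapman--Jouguet speed. The fast waves contain a sonic point, which selects the drag coefficient. For large activation energy we find all travelling waves and show that the curve relating speed and drag has exactly two turning points. One is the detonation limit predicted by Zel'dovich in 1940. Between the two there are exactly three waves, which proves the multiplicity of regimes described by Brailovsky and Sivashinsky.
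\end{abstract}

\tableofcontents

\section{Introduction and the main results}

An ideal self-sustained detonation travels at the Chapman--Jouguet speed. In a rough tube or a porous bed it travels more slowly, and sufficiently strong losses destroy it. The purpose of this paper is to prove this picture when the loss is friction.

The gas is described by the reactive Euler equations with drag,
\begin{equation}\label{PDE}
\begin{aligned}
\rho_t+(\rho u)_x&=0, &(\rho u)_t+(\rho u^2+p)_x&=-\ka\rho u|u|,\\
(\rho\mathcal E)_t+((\rho\mathcal E+p)u)_x&=0,\qquad &(\rho\la)_t+(\rho\la u)_x&=\rho(1-\la)k(T),
\end{aligned}
\end{equation}
where $p=\rho T$ and $\mathcal E=\frac{T-Q\la}{\ga-1}+\frac{u^2}2$. Here $\rho,u,T$ are the density, velocity and temperature, $\la$ is the burnt fraction, and $\ka>0$ is the drag coefficient. The fresh gas is at rest, with density $\rho_0$ and temperature $T_0>0$. Burning at constant volume brings it to the temperature $T_b=T_0+Q$. We assume throughout that
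\begin{equation}\label{hyp}
1<\ga\le\tfrac53,\qquad Q\ge4T_0,\qquad k(T)=\chi(T)e^{-E/T},\qquad E\ge2T_b .
\end{equation}
The ignition cut-off $\chi$ is smooth and nondecreasing. It vanishes exactly for $T\le T_i$ and equals $1$ for $T\ge T_1$, where $T_0<T_i<T_1:=T_0+\frac{\ga-1}4Q$.

Three speeds play a role: the sound speeds $c_0=\sqrt{\ga T_0}$ and $c_b=\sqrt{\ga T_b}$, and the Chapman--Jouguet speed $D_\CJ>c_b$, the largest root of $(D^2-c_0^2)^2=2(\ga+1)QD^2$.

\begin{definition}[Waves and sonic points]\label{def:wave}
A \emph{wave} with speed $D>0$ is a bounded weak solution of \eqref{PDE} that depends only on $\zeta=Dt-x$ and has the following properties.
\begin{itemize}
\item[(i)] $\rho$ and $T$ are bounded away from zero, and $0\le\la\le1$.
\item[(ii)] It is continuous except at finitely many \emph{shocks}, across which $\rho$ increases with $\zeta$.
\item[(iii)] $(\rho,u,T,\la)\to(\rho_0,0,T_0,0)$ as $\zeta\to-\infty$, and $(u,\la)\to(0,1)$ as $\zeta\to+\infty$.
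\end{itemize}
A point is \emph{subsonic}, \emph{sonic} or \emph{supersonic} according as $\ga T-(D-u)^2$ is positive, zero or negative. A wave with $D>c_0$ is a \emph{detonation}.
\end{definition}

Zel'dovich \cite{Z} argued that losses move the sonic point into the reaction zone, that passage through it determines $D$, and that for large $E$ this condition has two solutions which merge at a critical loss. The theory was developed further in \cite{ZGKF}. Brailovsky and Sivashinsky \cite{BS} found that friction also supports slow waves without a sonic point, and even without a shock, so that several regimes coexist for one value of the drag. Numerical studies include \cite{DNL,SFKE}, and a scalar analogue is considered in \cite{FK}.

To our knowledge these conclusions have so far rested on numerical integration and formal asymptotics. The rigorous theory of combustion with hydraulic resistance concerns reduced models of the subsonic regime which neglect the inertia of the gas, and so have no sonic point; see \cite{BKS,GKS} and the survey \cite{G}. For detonation profiles without losses see \cite{GS}, and for the related sonic-point problem caused by front curvature see \cite{J,KS}.

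Our first result covers all speeds.

\begin{theorem}\label{T1}
There is a continuous function $\Gamma:(0,D_\CJ)\to(0,\infty)$, with $\Gamma(0+)=\infty$ and $\Gamma(D_\CJ-)=0$, such that a wave with speed $D$ exists for $\ka=\Gamma(D)$. This wave is
\begin{itemize}
\item[(i)] smooth and subsonic if $D\le c_0$;
\item[(ii)] led by a single shock and subsonic behind it if $c_0<D\le c_b$;
\item[(iii)] led by a single shock and followed by exactly one sonic point if $D>c_b$.
\end{itemize}
There is no wave with $D\ge D_\CJ$, and no wave with speed $D<D_\CJ$ if $\ka>\Gamma(D)$.
\end{theorem}

Thus there is a wave for every $\ka>0$, but there is no detonation when $\ka$ exceeds the finite number $\sup_{D>c_0}\Gamma(D)$. For large activation energy we obtain a complete classification. Let $T_N$ be the temperature behind an inert shock of speed $D_\CJ$.

\begin{theorem}\label{T2}
Fix $\ga,T_0,Q,\chi$. The following hold for all sufficiently large $E$.
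\begin{itemize}
\item[(i)] A wave with speed $D<D_\CJ$ exists if and only if $\ka=\Gamma(D)$. It is unique up to translation, and it is real analytic near its sonic point if it has one.
\item[(ii)] There are $D_-\in(0,c_0)$ and $D_+\in(c_b,D_\CJ)$ such that $\Gamma$ is strictly decreasing on $(0,D_-]$, strictly increasing on $[D_-,D_+]$, and strictly decreasing on $[D_+,D_\CJ)$.
\end{itemize}
Moreover, there are constants $A>B>0$ and $C_0>0$, given in \eqref{ABC}, such that as $E\to\infty$
\begin{equation}\label{law}
e^{E/T_N}\,\Gamma\Big(D_\CJ-\frac zE\Big)\to C_0\big(e^{-Bz}-e^{-Az}\big),\qquad E(D_\CJ-D_+)\to\frac{\log(A/B)}{A-B},
\end{equation}
the first limit being locally uniform in $z>0$. Also $ED_-^2$ has a positive limit.
\end{theorem}

Consequently there are exactly three waves if $\Gamma(D_-)<\ka<\Gamma(D_+)$, two at the end points of this interval, and one otherwise. There are exactly two detonations if $\Gamma(c_0)<\ka<\Gamma(D_+)$. They merge at $\ka=\Gamma(D_+)$, and beyond that value there is none.

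If the change of temperature in the induction zone is neglected, one obtains the classical law $ze^{-Az}$ in place of \eqref{law}. The difference $A-B$ measures the heating of the unburnt gas by the drag. We do not treat heat losses or stability, and we claim uniqueness only for large $E$.

\subsection{Methodology}

Conservation of mass gives $\rho(D-u)=\rho_0D$. We introduce the particle time $\tau$ by $d\tau=d\zeta/(D-u)$ and set
\[
d=D^2,\qquad K=\ka D^3,\qquad v=\frac uD,\qquad m=\frac{p-\rho_0Du}{\rho_0},\qquad \psi=m-T_0-Q\la .
\]
We write $d_0,d_b,d_\CJ$ for the squares of $c_0,c_b,D_\CJ$. The momentum and reaction equations become
\begin{equation}\label{ODE}
\dot m=Kv|v|,\qquad \dot\la=(1-\la)k(T).
\end{equation}
The equation of state and conservation of energy give
\begin{equation}\label{T}
T=(1-v)(m+dv)=T_0+Q\la+(\ga-1)v\big(m+\tfrac12dv\big).
\end{equation}
Hence $v$ is a root of
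\begin{equation}\label{quad}
\tfrac{\ga+1}2\,dv^2+(\ga m-d)v=\psi .
\end{equation}
The two roots are distinguished by the sign of
\begin{equation}\label{sigma}
\si:=(\ga+1)dv+\ga m-d,\qquad \si^2=\Delta:=(\ga m-d)^2+2(\ga+1)d\psi .
\end{equation}
Since $\ga T-(D-u)^2=(1-v)\si$, the root with $\si>0$ is the subsonic one.

The functions $m$ and $\la$ are continuous across shocks, and a shock is a jump from $\si<0$ to $\si>0$. A wave is therefore an orbit of \eqref{ODE} from $(T_0,0)$ to $(T_b,1)$, with $\la<1$ at all finite times. If $v\ge0$, then \eqref{T} gives $T\ge T_0$ and $v<1$, so the density and temperature are positive. Fluxes were used as unknowns to remove the sonic singularity in the numerical work \cite{SFKE,FK}.

We proceed in three steps.

\textbf{Step 1.} We shoot from the front with $K$ as the parameter. The critical value is the infimum of an open set of shots, as in other transonic problems (see for instance \cite{GHJS}). We show that the critical shot ends either at the burnt state or at an admissible point of the sonic curve.

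\textbf{Step 2.} We continue the critical shot through the sonic point. The key fact is that the value of $K$ which makes a given point of the sonic curve passable is a unimodal function along that curve.

\textbf{Step 3.} For large $E$ we match an induction zone to a thin reaction zone, with two derivatives in $d$ and $K$. Matching degenerates at $D=c_b$, where the sonic point recedes to infinity. There we prove monotonicity by a comparison argument.

Section~\ref{S2} describes the sonic curve. Steps 1--3 occupy Sections~\ref{S3}--\ref{S5}, and the theorems are proved in Section~\ref{S6}. Appendix~\ref{App} contains the estimates for the end of the reaction zone.

\section{The sonic curve}\label{S2}

\subsection{The subsonic region}

Unless stated otherwise, $v,T,\si$ denote the subsonic root, as functions of $(m,\la,d)$. We write $n=d+m$ and $\mu=1-\la$. From \eqref{T}--\eqref{sigma},
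\begin{equation}\label{Tn}
T=\frac{(n+\si)(\ga n-\si)}{(\ga+1)^2d},
\end{equation}
and implicit differentiation gives
\begin{equation}\label{der}
\begin{gathered}
\pa_mv=\frac{1-\ga v}{\si},\qquad \pa_\la v=-\frac Q\si,\qquad \pa_dv=\frac{v(2-(\ga+1)v)}{2\si},\\
\pa_mT=\frac{(\ga-1)(m+dv^2)}{\si},\qquad \pa_dT=\frac{(\ga-1)v\,(m(2-v)+dv)}{2\si}.
\end{gathered}
\end{equation}
The formula $v=2\psi/(\ga m-d+\si)$ extends these functions analytically to $d=0$.

For $m\ge T_0$, the conditions $\Delta>0$ and $v>0$ hold together exactly when $\la<\La(m)$, where
\[
\La(m)=\frac{m-T_0}Q+\frac{(d-\ga m)_+^2}{2(\ga+1)dQ}.
\]
This function is $C^1$, and $\La'>0$. Let $\Omega=\{m\ge T_0,\ 0\le\la<\min(1,\La(m))\}$. On the part $m\ge d/\ga$ of the curve $\la=\La(m)$ we have $v=0$. The part $m<d/\ga$ is the \emph{sonic curve}, on which
\[
\si=0,\qquad v=v_s:=\frac{d-\ga m}{(\ga+1)d},\qquad T=T_s:=\frac{\ga n^2}{(\ga+1)^2d},\qquad \La'=\frac{\ga^2m+d}{(\ga+1)dQ}.
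\]

We have $\La(T_0)<1$ exactly when $d<d_\CJ$. For $0\le d\le d_\CJ$ define $m_*(d)$ and $\Theta(d)$ by
\[
\La(m_*)=1,\qquad \Theta(d)=T(m_*(d),0,d).
\]
Then $m_*=T_b$ for $d\le d_b$. For $d>d_b$ we have $m_*<T_b<d/\ga$ and $m_*'<0$. Also $m_*(d_\CJ)=T_0$ and $\Theta(d_\CJ)=T_N$. Both functions are $C^1$, and they are analytic away from $d_b$.

\begin{lemma}\label{L:Theta}
\begin{itemize}
\item[(i)] $\si(m,0)>(\ga-1)n$ for $d_b\le d\le d_\CJ$ and $T_0\le m\le m_*$.
\item[(ii)] $\Theta'>0$ on $[0,d_\CJ]$, and $\Theta(0)>T_1$.
\item[(iii)] There is $c>0$ such that $T(m_*,\la)\ge\Theta+c\la$ for $0\le\la\le1$ and $0\le d\le d_\CJ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $m$-derivative of $\Delta-(\ga-1)^2n^2$ is $2(\ga^2m+d)-2(\ga-1)^2n>0$, so it suffices to take $m=T_0$. There $\si=d-\ga T_0$, and the claim reads $(2-\ga)d>(2\ga-1)T_0$. This holds because $d\ge5\ga T_0$ and $\ga\le\frac53$.

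(ii) For $d\le d_b$ we have $\Theta'=\pa_dT>0$ by \eqref{der}, and $\Theta(0)=T_0+\frac{\ga-1}\ga Q>T_1$. For $d\ge d_b$, put $N=(d+m_*)/\sqrt d$ and $s=\sqrt{2(\ga+1)Q}$. The identity $\Delta(m_*,1)=0$ gives $\si(m_*,0)=s\sqrt d$ and
\[
N^2=2(\ga+1)T_b-(\ga^2-1)\frac{m_*^2}d,\qquad \Theta=\frac{(N+s)(\ga N-s)}{(\ga+1)^2}.
\]
Hence $N'>0$, and so $\Theta'>0$.

(iii) By \eqref{Tn},
\begin{equation}\label{TTs}
T-T_s=\frac{\si((\ga-1)n-\si)}{(\ga+1)^2d}.
\end{equation}
For $d\ge d_b$, part (i) therefore gives $\Theta<T_s(m_*)=T(m_*,1)$. For $d\le d_b$ we get $\Theta(d)\le\Theta(d_b)<T_b=T(m_*,1)$. At fixed $m$, the temperature is a concave function of $v$, and $\pa_\la v\le-c$. The claim follows.
\end{proof}

\subsection{The passage condition}

Where $v>0$ we may use $m$ as the independent variable:
\begin{equation}\label{traj}
\frac{d\la}{dm}=\frac{F(m,\la)}K,\qquad F=\frac{(1-\la)k(T)}{v^2}.
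\end{equation}
We set $F=0$ near points where $T<T_i$. On the sonic curve the two roots agree, and $F=g\La'$ there, with
\[
g(m)=\frac{(1-\La(m))\,k(T_s)}{v_s^2\,\La'(m)},\qquad T_0\le m<\min(m_*,d/\ga).
\]
Comparing slopes, we see that on either root
\begin{equation}\label{left}
\text{a solution of \eqref{traj} can reach the sonic curve from the left only where }g\ge K .
\end{equation}

\begin{lemma}\label{L:g}
\begin{itemize}
\item[(i)] If $d\le d_b$, then $g'>0$ wherever $g>0$.
\item[(ii)] If $d_b<d<d_\CJ$, then $T_0+Q\La(T_0)>T_1$ and $g>0$. Every critical point of $g$ is a nondegenerate maximum, so there is at most one.
\item[(iii)] If $d_b<d<d_\CJ$ and $g'(m)\ge0$, then $g(m)\ge c\,k(T_s(m))/E$, with $c>0$ independent of $E$ and $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=m+d/\ga^2$ and $Y=d/\ga+d/\ga^2$, and define $X>0$ by $\Delta(m,1)=\ga^2(x^2-X^2)$. Evaluating at $m=d/\ga$ shows that $X\ge Y$ exactly when $d\le d_b$. Up to a positive factor depending only on $d$,
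\[
g=\frac{(X^2-x^2)\,k(T_s)}{x\,(Y-x)^2}.
\]
Where $g>0$ we therefore have
\begin{equation}\label{logg}
(\log g)'=(\log\chi(T_s))'+J+\frac2{Y-x}-\frac1{X-x}+\frac1{X+x}-\frac1x,\qquad J=\frac{2E}{nT_s}.
\end{equation}
Since $\Delta(m,1)\le0$, we have $n^2\le2(\ga+1)dT_b$, and so $T_s\le\frac{2\ga}{\ga+1}T_b$. Also $n\le\ga^2x$. By \eqref{hyp},
\[
J\ge\frac{(\ga+1)E}{\ga^3T_b\,x}>\frac1x,\qquad -J'=\frac{3J}n>\frac1{x^2}.
\]
If $X\ge Y$, then \eqref{logg} is positive. This proves (i).

Let $d>d_b$. Then
\[
Q\La(T_0)=\frac{(d-\ga T_0)^2}{2(\ga+1)d}\ge\frac{\ga Q^2}{2(\ga+1)T_b}>\frac Q5>T_1-T_0 .
\]
By \eqref{T}, $T_s>T_1$, so $\chi(T_s)=1$. At a critical point of $g$, \eqref{logg} gives $\frac1{X-x}>\frac2{Y-x}$. Hence
\[
(\log g)''=J'+\frac1{x^2}+\frac2{(Y-x)^2}-\frac1{(X-x)^2}-\frac1{(X+x)^2}<0,
\]
which proves (ii).

If $g'\ge0$, then $\frac1{X-x}\le CE+\frac2{Y-x}$. So either $X-x\ge c/E$ or $X-x\ge\frac14(Y-x)$. In both cases $(X-x)/(Y-x)^2\ge c/E$, which proves (iii).
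\end{proof}

\section{Solution ahead of the sonic point}\label{S3}

\subsection{The shooting family}

The \emph{shot} with parameters $(d,K)$ is the maximal solution of \eqref{traj} in $\Omega$ with $\la(T_0)=0$. Let $[T_0,m^+)$ be its domain. If $d\le d_0$, the initial point lies on $\pa\Omega$ and has $T=T_0$, and the shot begins with a segment of $\la=0$.

The shot is nondecreasing. It cannot reach $\la=1$ at finite $m$ while $v$ stays away from zero. So if $m^+<\infty$, then $d<d_\CJ$, $m^+\le m_*$ and $\la(m^+)=\La(m^+)$. If moreover $d>d_b$, then $m^+<m_*$.

\begin{lemma}\label{L:start}
Every wave has the following properties.
\begin{itemize}
\item[(i)] $\psi\le0$ wherever $\si\le0$. In particular, shocks occur only where $\psi\le0$.
\item[(ii)] It begins with the shot: behind a leading shock if $d>d_0$, and from $\tau=-\infty$ if $d\le d_0$. It follows the shot up to $m^+$, and $m^+<\infty$.
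\end{itemize}
\end{lemma}

\begin{proof}
(i) At a sonic point $\psi=-\frac{\ga+1}2dv^2\le0$. A maximal supersonic interval begins at a sonic point or at $\tau=-\infty$, where $\psi\to0$. If $\si<0$ and $\psi>0$, then $v<0$ and $\dot\psi<0$. So $\psi$ cannot become positive on such an interval.

(ii) Let $\tau_1$ be the infimum of the times at which $T\ge T_i$. It is finite, and $\la=0$ for $\tau\le\tau_1$.

Suppose $d>d_0$. The wave is supersonic near $\tau=-\infty$, so $m\le T_0$ there by (i). For $m$ slightly less than $T_0$ we have $v>0$, which is incompatible with $m\to T_0$ as $\tau\to-\infty$. The wave is therefore constant up to a first shock, which takes it to the initial point of the shot.

Suppose $d\le d_0$. Since $\Delta(m,0)<0$ for $0<m<d/\ga$, we have $m\ge d/\ga$ for $\tau\le\tau_1$. If $\psi\le0$ at such a time, then both roots satisfy $v\le0$, and $T\le T_0$ by \eqref{T}. Hence $\psi(\tau_1)>0$, and the wave is subsonic at $\tau_1$. Going backwards, $m$ decreases along $\la=0$. It reaches $T_0$ only at $\tau=-\infty$, because $v\le C\sqrt{m-T_0}$. This segment belongs to the shot.

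No shock can start from a subsonic state, so the wave follows the shot up to $m^+$. Finally, $m^+=\infty$ would contradict $m\to T_b$.
\end{proof}

\begin{definition}
Let $0<d<d_\CJ$. A shot is \emph{escaping} if $m^+=\infty$. It is \emph{critical} if either
\begin{itemize}
\item[(a)] $d\le d_b$ and $m^+=T_b$, or
\item[(b)] $d>d_b$, $m^+<\infty$, $g(m^+)=K$ and $g'(m^+)\le0$.
\end{itemize}
Otherwise it is \emph{blocked}.
\end{definition}

\begin{lemma}\label{L:end}
Let $d\le d_b$ and $K<K'$. Suppose that solutions of \eqref{traj} in $\Omega$ with these two parameters both tend to $(T_b,1)$. Then, as functions of $\la$, they satisfy $m_{K'}<m_K$ near $\la=1$.
\end{lemma}

\begin{proof}
Near $(T_b,1)$ the velocity $v$ is small, and \eqref{der} gives $\si\,\pa_m\log F=O(1)-2(1-\ga v)/v<0$. We have $dm/d\la=K/F$. If $m_{K'}\ge m_K$ at some $\la$ near $1$, the difference $m_{K'}-m_K$ is therefore strictly increasing from then on. It cannot tend to zero.
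\end{proof}

\subsection{The critical shot}

\begin{proposition}\label{P:crit}
For each $d\in(0,d_\CJ)$ there is exactly one $K_*(d)>0$ whose shot is critical. The shots with $K>K_*$ are escaping and those with $K<K_*$ are blocked. The function $K_*$ is continuous, is bounded away from zero as $d\to0$, and tends to zero as $d\to d_\CJ$.
\end{proposition}

\begin{proof}
\emph{Step 1: If the shot for $K$ is escaping or critical, then every shot with $K'>K$ is escaping.}

Since $F\ge0$, the shot for $K'$ lies on or below the shot for $K$. It therefore exists at least as long. This settles the escaping case. In case (b), Lemma~\ref{L:g}(ii) gives $g\le K<K'$ for $m\ge m^+$, so by \eqref{left} the shot for $K'$ never meets the sonic curve. In case (a), Lemma~\ref{L:end} shows that the shot for $K'$ does not tend to $(T_b,1)$. It therefore passes $m=T_b$.

\emph{Step 2: The escaping set is open in $(d,K)$. For fixed $d$ it contains all large $K$ and no small $K$.}

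A shot is escaping as soon as it passes $m_*$, so openness follows from continuous dependence. As $K\to\infty$ the shot tends to $\la=0$, and so it passes $m_*$.

By Lemma~\ref{L:Theta} we can fix $m_1<m_2<m_*$ such that $T>T_1$ at both $(m,0)$ and $(m,\La(m))$ for $m\in[m_1,m_2]$. By concavity of $T$ in $v$, we have $F\ge c>0$ on this part of $\Omega$. An escaping shot thus satisfies $1>\la(m_2)\ge c(m_2-m_1)/K$. This lower bound on $K$ is uniform as $d\to0$.

\emph{Step 3: The blocked set is open.}

Suppose not. By Step 1, some blocked pair $(d,K)$ is a limit of escaping pairs $(d_j,K_j)$. Let $\la_j$ be their shots, and let $m^+<m_*$ be the end of the blocked shot. The $\la_j$ are nondecreasing, lie below the corresponding curves $\La$, and converge to the blocked shot on $[T_0,m^+)$. So for small $\delta$ and large $j$, their graphs over $[m^+,m^++\delta]$ lie close to the point $P=(m^+,\La(m^+))$. It follows that
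\begin{equation}\label{right}
F\text{ cannot stay above a constant larger than }K\La'(m^+)\text{ near }P.
\end{equation}

Suppose $v=0$ at $P$, so that $T=m^+$ there. If $m^+>T_i$, then $F\to\infty$ at $P$, against \eqref{right}. If $m^+\le T_i$, then along the blocked shot $T\le m+dv\le T_i+dv$. Hence $k(T)\le Cv^3$ and $F\to0$. But a curve whose slope tends to zero cannot reach $\la=\La(m)$ from below.

So $P$ lies on the sonic curve, and \eqref{left} and \eqref{right} give $g(m^+)=K$. The shot is blocked, so $g'(m^+)>0$; for $d\le d_b$ this is Lemma~\ref{L:g}(i). Near $P$ the function $F$ is smooth in $(m,\si)$. A subsequence of the $\la_j$ therefore converges to a $C^1$ solution of \eqref{traj} on a two-sided neighbourhood of $m^+$. For this solution, $Z=\La-\la\ge0$ vanishes at $m^+$ and satisfies
\[
Z'=-a_1(m-m^+)-a_2\sqrt Z+O\big((m-m^+)^2+Z\big),
\]
with constants $a_1>0$ and $a_2\in\mathbb R$. If $a_2\ge0$, Gr\"onwall's inequality gives $Z<0$ just to the right of $m^+$. If $a_2\le0$, it gives $Z<0$ just to the left. This is a contradiction.

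\emph{Step 4: Conclusion.}

Let $K_*(d)$ be the infimum of the escaping values. By Steps 2 and 3 it is positive, finite and critical. By Step 1 all larger values are escaping and all smaller ones are blocked. Continuity follows because both sets are open. Near $d_\CJ$ the critical shot reaches $\la\ge\La(T_0)\ge\frac12$ before $m_*$, and $F\le C$. Hence $K_*\le C(m_*-T_0)\to0$.
\end{proof}

\section{Solution behind the sonic point}\label{S4}

\begin{proposition}\label{P:behind}
Let $d_b<d<d_\CJ$ and $K=K_*(d)$. The critical shot continues through $m^+$ as a solution of \eqref{ODE} with $\si<0$ and $v>0$. This solution tends to $(T_b,1)$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:g}(ii), $g<K$ on $(m^+,m_*)$. On the supersonic root, $Z=\La-\la$ should solve $Z'=\La'-F/K$. The right side is continuous for small $Z\ge0$, and we extend it to $Z<0$ by its value at $Z=0$. Peano's theorem gives a solution with $Z(m^+)=0$. Since $Z'=\La'(1-g/K)>0$ whenever $Z\le0$ and $m>m^+$, this solution is positive to the right of $m^+$.

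We continue it in $\tau$. On the supersonic root with $m<d/\ga$, the conditions $v>0$ and $\psi<0$ are equivalent. While they hold, \eqref{T} and Lemma~\ref{L:g}(ii) give
\[
T\ge T_0+Q\la\ge T_0+Q\La(T_0)>T_1 .
\]
At a first zero of $\psi$ we would have $\dot\psi=-Q\mu k(T)<0$, which is impossible. So $\psi<0$ and $m<T_b<d/\ga$ throughout. By \eqref{left} the solution does not return to the sonic curve, so it is global.

Since $T>T_1$, we have $\la\to1$. The increasing bounded function $m$ converges, and hence so does $v$. By \eqref{ODE} the limit of $v$ is zero. Thus $\psi\to0$ and $m\to T_b$.
\end{proof}

\section{Large activation energy}\label{S5}

From now on $c,C$ are independent of $E$ and $d$. Evaluating at $(m_*(d),0,d)$, define
\[
\alpha=\frac{\pa_\la T}{\Theta^2},\qquad \beta=\frac{\pa_mT}{\Theta^2},\qquad \omega=\frac{\pa_dT}{\Theta^2},\qquad \vartheta=\frac{\Theta'}{\Theta^2}=\omega+\beta m_*',\qquad a=\frac{\alpha}{\beta v^2}.
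\]
These are continuous and positive on $[0,d_\CJ]$ by \eqref{der} and Lemma~\ref{L:Theta}, and $\vartheta<\omega$ for $d>d_b$.

We fix $\la_1<1$ close to $1$, independently of $E$. We require that $\si(m_*,\la)\le(\ga-1)n$ for $\la\ge\la_1$ and $d\ge d_b$. One further condition on $\la_1$ appears in Proposition~\ref{P:cb}. Let $M(d,K)$ be the value of $m$ at which the shot reaches $\la_1$.

\subsection{The induction zone}

Consider a sequence $E\to\infty$ and a convergent sequence of base points $\bar d\in[0,d_\CJ]$, of one of two kinds:
\[
\text{(I)}\quad E(d_\CJ-\bar d)\to\infty,\qquad\qquad \text{(II)}\quad \bar d=d_\CJ .
\]
Put $\bar m=m_*(\bar d)$, and introduce the scaled parameters $\xi$ and $L$ by
\[
d=\bar d+\xi/E,\qquad K=Le^{-E/\Theta(\bar d)} .
\]
In the limits below, the coefficients are evaluated at the limit of $\bar d$.

\begin{lemma}\label{L:ind}
The function $\Phi_E(\xi,L)=E\,(M(d,K)-\bar m)$ converges with all derivatives, locally uniformly, to
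\[
\beta^{-1}\log\big(Le^{-\omega\xi}/a\big)\quad\text{in case (I)},\qquad \beta^{-1}\log\big(1+Le^{-\omega\xi}/a\big)\quad\text{in case (II)}.
\]
This holds for $L>0$ in case (I), and up to $L=0$ in case (II).
\end{lemma}

\begin{proof}
Put $x=E(m-\bar m)$ and $y=E\la$. The shot starts at $x_0=E(T_0-\bar m)$, which tends to $-\infty$ in case (I) and is zero in case (II). It solves $dy/dx=f_E/L$, where
\[
f_E=\frac{\mu\,\chi(T)}{v^2}\exp\Big(\frac E{\Theta(\bar d)}-\frac ET\Big)\longrightarrow \frac{e^{\alpha y+\beta x+\omega\xi}}{v(\bar m,0)^2}
\]
locally uniformly with all derivatives.

Fix $R$, let $|\xi|\le R$, and let $\pa$ be any derivative in $(x,y,\xi)$, possibly of order zero. Then
\[
|\pa f_E|\le Ce^{cx}\quad(x_0\le x\le R,\ 0\le y\le R),\qquad |\pa(1/f_E)|\le Ce^{-cy}\quad(|x|\le R,\ 0\le y\le E\la_1).
\]
For the first bound, note that $\pa_mT\ge c$ on $\la=0$ by \eqref{der}. Also $v$ and $\si$ are bounded below on the part of $\la=0$ where $T\ge T_i$. The second bound follows from Lemma~\ref{L:Theta}(iii).

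In case (I) we use $x$ as the independent variable until $y=1$, and $y$ afterwards. In case (II) we use $y$ throughout, and the equation $dx/dy=L/f_E$ is regular at $L=0$. The two bounds are integrable majorants for the equation and for all its variational equations. By Gr\"onwall's inequality and dominated convergence, the solutions converge, with all derivatives in $(\xi,L)$, to those of the limit equation. Its solutions are
\[
e^{\beta x}=e^{\beta x_0}+\frac{Le^{-\omega\xi}}a\big(1-e^{-\alpha y}\big).
\]
Letting $y\to\infty$ gives the claim.
\end{proof}

\begin{lemma}\label{L:C0}
As $E\to\infty$ we have $K_*(d)=(a(d)+o(1))e^{-E/\Theta(d)}$, uniformly for $d$ bounded away from $d_\CJ$. On the critical shot, $m=m_*+O(1/E)$ for $\la\ge\la_1$.
\end{lemma}

\begin{proof}
Take $\xi=0$ in case (I). If $L>a$, then $M>m_*$ for large $E$, and the shot is escaping.

If $L<a$, then $M\le m_*-c/E$. For $\la\ge\la_1$ and $m$ near $m_*$, Lemma~\ref{L:Theta}(iii) gives $T\ge\Theta+c$, so $dm/d\la\le e^{-cE}/\mu$. If the shot reached $\mu=E^{-2}$, it would still have $m\le m_*-c/(2E)$, and so $\La(m)\le1-c'/E<\la$. This is impossible in $\Omega$, so the shot is not escaping.

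The last assertion follows from Lemma~\ref{L:ind}, since $M\le m\le m_*$ on that part of the critical shot.
\end{proof}

\subsection{Matching}

For $\eta>0$ let $I_\eta=[0,d_b-\eta]\cup[d_b+\eta,d_\CJ]$. The next lemma is proved in Appendix~\ref{App}.

\begin{lemma}\label{L:tail}
Fix $\eta,R>0$, and let $E$ be large. For $d\in I_\eta$ and $0<K\le Re^{-E/\Theta(d)}$ there is a subsonic solution of \eqref{traj} which starts at a point $(m_*+h,\la_1)$ and ends in the same way as a critical shot. The function $h(d,K)$ is smooth and negative, and it tends to zero as $K\to0$. For $j+l\le2$,
\[
\big|(E^{-1}\pa_d)^j(K\pa_K)^lh\big|\le e^{-cE}.
\]
For $d\ge d_b+\eta$ these derivatives are also bounded by $C|h|$.
\end{lemma}

By Proposition~\ref{P:crit}, every zero of the function
\[
H(d,K)=M(d,K)-m_*(d)-h(d,K)
\]
satisfies $K=K_*(d)$. We define $\Gamma=d^{-3/2}K_*(d)$, and in this section regard it as a function of $d$.

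\begin{proposition}\label{P:match}
Fix $\eta>0$, and let $E\to\infty$.
\begin{itemize}
\item[(i)] If $d\in I_\eta$ and $E(d_\CJ-d)\to\infty$, then $(\log K_*)'=E(\vartheta(d)+o(1))$ and $(\log K_*)''=o(E^2)$.
\item[(ii)] $e^{E/T_N}K_*(d_\CJ-z/E)\to a\,(e^{-\vartheta z}-e^{-\omega z})$ in $C^2_{\rm loc}(0,\infty)$, with coefficients evaluated at $d_\CJ$.
\item[(iii)] There is $z_0>0$ such that, for large $E$, $\Gamma$ is strictly decreasing on $[d_\CJ-z_0/E,d_\CJ)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:ind} and~\ref{L:tail}, $EH$ converges in $C^2_{\rm loc}$ to $\lim\Phi_E-m_*'\xi$. The zero set of this limit is $L=ae^{\vartheta\xi}$ in case (I), and $L=a(e^{\vartheta\xi}-e^{\omega\xi})$ with $\xi<0$ in case (II). The $L$-derivative of the limit is positive. The implicit function theorem gives (i) and (ii).

For (iii) we use case (II) with $\xi=-z$ and $0<z\le z_0$. If $z_0$ is small, then $H>0$ at $L=1$, while $H\to T_0-m_*<0$ as $L\to0$. So $K_*$ is the only zero of $H$ with $0<L\le1$, and $H$ is positive above it. At this zero,
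\[
(M-T_0)+|h|=m_*-T_0\le Cz/E .
\]
By Lemma~\ref{L:ind}, $\Phi_E=E(M-T_0)$ is $L$ times a function that converges in $C^1$ to a positive limit. Hence $|\pa_\xi\Phi_E|+|L\pa_L\Phi_E|\le C\Phi_E\le Cz$. Lemma~\ref{L:tail} bounds the corresponding derivatives of $Eh$ by $Cz$ as well.

The derivative of $H$ in $d$ at fixed $\ka$ is therefore $-m_*'+O(z)$, which is positive for small $z_0$. It follows that $\Gamma(d')<\Gamma(d)$ for all $d'>d$ close to $d$. Since $\Gamma$ is continuous, it is strictly decreasing.
\end{proof}

\subsection{Monotonicity across $D=c_b$}

\begin{proposition}\label{P:cb}
There is $\eta>0$ such that, for large $E$, $\Gamma$ is strictly increasing on $[d_b-\eta,d_b+\eta]$.
\end{proposition}

\begin{proof}
Near $(v,\la,d)=(0,1,d_b)$, equation \eqref{quad} can be solved for
\[
m=\frac{T_0+Q\la-dv+\frac{\ga+1}2dv^2}{1-\ga v}.
\]
In this proof we regard $m,T,\si$ as smooth functions of $(v,\la,d)$. At the base point $T=T_b$, and the derivatives of $\si$ in $v,\la,d$ are $(\ga+1)d_b$, $\ga Q$ and $-1$.

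We fix a small box $\mathcal U$ around this point in which
\[
\pa_v\si>0,\qquad \pa_\la\si>0,\qquad \pa_d\si\le-\tfrac12,\qquad T\ge\Theta+c,\qquad v<\tfrac{\omega}{4\beta},\qquad \ga v<\tfrac12 .
\]
Choose $1-\la_1$ and $\eta$ small. By Lemma~\ref{L:C0}, the critical shots with $|d-d_b|\le\eta$ then stay in $\mathcal U$ for $\la\ge\la_1$. By \eqref{der}, the equation becomes
\[
v':=\frac{dv}{d\la}=\frac{W-Q}{\si},\qquad W=\frac{wv^2}{\mu},\qquad w=\frac{K(1-\ga v)}{k(T)} .
\]
Here $w\le e^{-cE}$, and the first derivatives of $\log w$ in $(v,\la,d)$ are $O(E)$.

Let $v_1(\la)$, for $\la_1\le\la<\la_e$, be the critical shot for $d=d_1$. There are two possible ends. Either $\la_e=1$ and $v_1\to0$. Or $\la_e<1$, $\si\to0$ and $W\to Q$, since $W=QK/g$ on the sonic curve.

\emph{Step 1: $W\le Q$ along $v_1$.}

Where $W=Q$ we have $v'=0$ and $1/\mu\ge ce^{cE}$. Hence $(\log W)'=1/\mu+O(E)>0$ there. So if $W$ ever exceeded $Q$, it would remain above $Q$. Then $v$ and $\si$ would increase, and neither end could be reached.

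\emph{Step 2: $Q-W\ge E^2\si W$ along $v_1$.}

Put $V=W(1+E^2\si)$. Where $V\ge Q$, Step 1 gives $-E^2Q\le v'\le0$. Also $W\ge cE^{-2}$ there, so $1/\mu\ge cE^{-2}e^{cE}v^{-2}$. Therefore
\[
(\log V)'\ge\frac1\mu-\frac{CE^2}v-CE^4\ge\frac1{2\mu}.
\]
So if $V>Q$ at some point, then $V$ increases from then on. This contradicts $V\to Q$ when $\la_e<1$. When $\la_e=1$ it forces $V\to\infty$, which contradicts Step 1.

\emph{Step 3: Comparison.}

Let $d_2=d_1+\delta$ with $\delta>0$ small, and let $K_2=K_*(d_1)(d_2/d_1)^2$. Use the subscripts $1,2$ for the values of $\si$ and $W$ at $(v_1(\la),\la)$ with the two sets of parameters. Then $\si_2\le\si_1-\delta/2$ and $W_2\le(1+CE\delta)W_1$. By Step 2,
\[
(Q-W_2)\si_1-(Q-W_1)\si_2\ge\tfrac\delta2(Q-W_1)-CE\delta\,\si_1W_1>0 .
\]
So $v_1$ is a strict supersolution of the second equation wherever $\si_2>0$.

Let $v_2$ be the shot for $(d_2,K_2)$. By Lemma~\ref{L:ind}, the derivative of $M$ with respect to $\delta$ at $\delta=0$ is $-\omega/\beta+o(1)$. By \eqref{der}, the derivative of $v_2(\la_1)$ is then at most
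\[
\si^{-1}\Big(v-(1-\ga v)\big(\omega/\beta+o(1)\big)\Big)<0 .
\]
Hence $v_2(\la_1)<v_1(\la_1)$.

Suppose that the second shot is escaping. Then $0<v_2<v_1$ on $[\la_1,\la_e)$. If $\la_e<1$, this gives $\si<0$ on the second shot at $\la_e$. If $\la_e=1$, the second shot reaches $\la=1$ at finite $m$. Both are impossible.

Hence $K_*(d_2)\ge K_2$, and so $\Gamma(d_2)>\Gamma(d_1)$. The proposition follows by continuity.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{P:uniq}
For large $E$, every wave has $K=K_*(d)$, and it is unique up to translation. It is analytic near its sonic point, if it has one.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:start} and Proposition~\ref{P:crit}, every wave has $d<d_\CJ$ and $K\le K_*(d)$.

\emph{Case 1: $d>d_b$.}

We first show that no shot ends at a point where $g(m^+)=K$ and $g'(m^+)\ge0$. Suppose one does. By Lemma~\ref{L:g}, $K\ge g(m)\ge c\,k(T_s(m))/E$ on $[T_0,m^+]$. By Lemma~\ref{L:Theta}(i) and compactness, there is $\theta>\ga-1$ such that $\si(m,0)\ge\theta n+c$ for $m\le m_*$.

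As long as $\si\ge\theta n$ on the shot, we have $v\ge c$, and \eqref{TTs} gives $T\le T_s-c$. Hence $d\la/dm\le CEe^{-cE}$. So $\la$ stays exponentially small, and $\si\ge\theta n$ persists up to $m^+$. This contradicts $\si=0$ at $m^+$.

A shot with $K<K_*$ therefore ends where $g>K$. A wave would arrive there at a finite time. At that time $\frac d{d\tau}(\La-\la)=v^2\La'(K-g)<0$ on both roots, so $\Delta$ would become negative. Hence $K=K_*$, and $g'(m^+)<0$.

In the coordinates $(m,\si)$, solutions of \eqref{traj} are orbits of the vector field
\[
\big(\si,\ (\ga+1)dQ(\La'-F/K)\big).
\]
This field is analytic near $(m^+,0)$, and $g'(m^+)<0$ makes that point a hyperbolic saddle. Exactly one separatrix enters the quadrant $\{m>m^+,\ \si<0\}$. It is the analytic continuation of the incoming one.

Since $g<K$ on $(m^+,m_*)$, the wave leaves the sonic curve at once. If it became subsonic at any $m>m^+$, then by \eqref{left} it would remain in $\Omega$, and $m$ would tend to infinity. So it follows the supersonic separatrix and has no further shock.

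\emph{Case 2: $d\le d_b$.}

We claim that on either root
\begin{equation}\label{cusp}
v\le C\mu\qquad\text{if }\psi\le0\text{ and }T_b-m\text{ is small}.
\end{equation}
If $\ga m\ge d$, both roots satisfy $v\le0$. Otherwise $v\le C(d-\ga m)\le C(T_b-m)$. Moreover, $\Delta\ge0$ gives $T_b-m=Q\mu-\psi\le Q\mu+C(T_b-m)^2$. This proves \eqref{cusp}.

At such points $\dot\psi\le\mu(CK\mu-Qk(T))$. This is negative for any wave once $\tau$ is large. By Lemma~\ref{L:C0}, it is also negative on the part $\la\ge\la_1$ of the critical shot. Since $\psi\to0$ in both situations, we must have $\psi>0$ there.

In fact $\psi>0$ on the whole critical shot for $m>T_0$. To see this, fix $\delta<Q(1-\la_1)$. For $m\le T_b-\delta$ the slope of the shot is exponentially small, by Lemma~\ref{L:C0} and $\pa_mT\ge c$, so $Q\la<m-T_0$. For $m\ge T_b-\delta$ and $\la\le\la_1$, we have $\psi=m-T_b+Q\mu>0$.

Now suppose that a wave has $K<K_*$. For large $\tau$ it has $\psi>0$, so it is subsonic by Lemma~\ref{L:start}(i). By Lemma~\ref{L:end} it lies below the critical shot there. Trace it backwards. Since $F/K\ge F/K_*$, it stays on or below the critical shot. It therefore stays in $\{\psi>0\}$, where there are no shocks, until it reaches $(T_0,0)$. So the shot for $K$ ends at $(T_b,1)$ and is critical, a contradiction.

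Hence $K=K_*$, and Lemma~\ref{L:start} determines the wave.
\end{proof}

\section{Proof of the main theorems}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $\Gamma(D)=D^{-3}K_*(D^2)$. Continuity and the two limits follow from Proposition~\ref{P:crit}. The nonexistence statements follow from Lemma~\ref{L:start}, since $m^+=\infty$ when $d\ge d_\CJ$ or $K>K_*$.

Let $K=K_*$, and parametrise the critical shot by $d\tau=dm/(Kv^2)$. If $d\le d_0$, then $v\le C\sqrt{m-T_0}$, so the fresh state is approached as $\tau\to-\infty$. If $d>d_0$, we attach the constant fresh state by a shock at $(T_0,0)$.

If $d\le d_b$, the shot ends at $(T_b,1)$, where $v=0$. This happens at $\tau=+\infty$, because $k$ is bounded. If $d>d_b$, we continue the shot by Proposition~\ref{P:behind}. In all cases $v\ge0$, and we obtain a wave of the stated type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
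Part (i) is Proposition~\ref{P:uniq} together with Theorem~\ref{T1}.

For (ii), take $\eta$ from Proposition~\ref{P:cb}, and let $R$ be large. With derivatives taken in $d$,
\[
(\log\Gamma)'=(\log K_*)'-\frac3{2d}.
\]
By Proposition~\ref{P:match}(i), this is positive on $I_\eta\cap[R/E,\,d_\CJ-R/E]$. Together with Proposition~\ref{P:cb}, this shows that $\Gamma$ is strictly increasing on $[R/E,\,d_\CJ-R/E]$.

On $(0,R/E]$, the function $d\,(\log\Gamma)'$ has derivative $E(\vartheta(0)+o(1))>0$, and it tends to $-\frac32$ as $d\to0$. So it has exactly one zero $D_-^2$, and $ED_-^2\to3/(2\vartheta(0))$.

The function $e^{-\vartheta z}-e^{-\omega z}$ has a single critical point on $(0,\infty)$. It is a nondegenerate maximum, located at $z=\log(\omega/\vartheta)/(\omega-\vartheta)$. By Proposition~\ref{P:match}(ii) and (iii), $\Gamma$ increases strictly up to a single point $D_+^2$ of $[d_\CJ-R/E,d_\CJ)$ and decreases strictly after it.

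Finally, \eqref{law} follows from Proposition~\ref{P:match}(ii), with
\begin{equation}\label{ABC}
A=2D_\CJ\,\omega(d_\CJ),\qquad B=2D_\CJ\,\vartheta(d_\CJ),\qquad C_0=D_\CJ^{-3}\,a(d_\CJ).\qedhere
\end{equation}
\end{proof}

\appendix
\section{Proof of Lemma~\ref{L:tail}}\label{App}

Fix real $(\bar d,\bar K)$ in the stated range. We construct $h$ as a holomorphic function on the polydisc
\[
|d-\bar d|\le r/E,\qquad |K/\bar K-1|\le r,
\]
where $r>0$ is small and independent of $E$. The derivative bounds then follow from Cauchy's estimates. For $\la\ge\la_1$ and $m=m_*+O(1/E)$, Lemma~\ref{L:Theta} shows that we may take $k=e^{-E/T}$, and that $|K/k(T)|\le e^{-cE}$.

\emph{Case 1: $\bar d\le d_b-\eta$.}

Here $\si$ is bounded away from zero, so $v$ is holomorphic, with $|v|\le C(\mu+|m-T_b|)$. Consider the equation
\[
m(\la)=T_b-\int_\la^1\frac{Kv^2}{\mu\,k(T)}\,d\la,\qquad \la_1\le\la\le1 .
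\]
In the norm $\sup|m-T_b|/\mu$, the right side is a contraction on the ball of radius $1/E$. Its fixed point is holomorphic in $(d,K)$ and has norm at most $C\sup|K/k|\le e^{-cE}$. For real parameters it satisfies $m<T_b$ and $\psi>0$ for $\la<1$. We set $h=m(\la_1)-T_b$.

\emph{Case 2: $\bar d\ge d_b+\eta$.}

Here $v$ is bounded away from zero. Let $\eps\le e^{-cE}$ be the value of $\bar Kv^2/k(T)$ at $(m_*(\bar d),1,\bar d)$. Put
\[
m=m_*(d)-\eps z,\qquad \si=\sqrt\eps\,s,\qquad \ell=2(\ga^2m_*+d),\qquad \mathcal A=\frac{Kv^2}{\eps\,k(T)} .
\]
Then $2(\ga+1)dQ\mu=\eps(s^2+\ell z-\ga^2\eps z^2)$, and \eqref{traj} reads $dz/d\log\mu=\mathcal A$. In the coordinates $(z,s)$, solutions are orbits of the holomorphic vector field
\[
\big(2s\mathcal A,\ s^2+\ell(z-\mathcal A)+O(\eps)\big).
\]
On any fixed complex neighbourhood, $\mathcal A=1+O(r)+O(E\sqrt\eps)$. For $\mathcal A=1$ and $\eps=0$, the field has a hyperbolic saddle at $(1,0)$, with separatrix
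\[
s^2=\ell\,(e^{z-1}-z),\qquad z>1,\quad s>0 .
\]

Fix a large $S$. For small $r$ and large $E$, the saddle and this separatrix persist and depend holomorphically on $(d,K)$, up to the section $\mu=S\eps$. On that section $|z|\le C\log S$. For real parameters the saddle is a point of the sonic curve with $g=K$ and $g'<0$, so this solution ends like a critical shot.

For $S\eps\le\mu\le1-\la_1$ we use the real variable $\mu$, and make the bootstrap assumption
\[
|m-m_*|\le C_1\eps\log(\mu/\eps).
\]
If $S$ is large, then $|m-m_*|$ is small compared with $\mu$. So $\si$ is holomorphic, and it equals $\sqrt{2(\ga+1)dQ\mu}+O(\sqrt\eps)$. It follows that $T$ differs by $O(1/E)$ from the real number $T(m_*(\bar d),1-\mu,\bar d)$. By \eqref{TTs} and the choice of $\la_1$, this number is at least its value at $\mu=0$.

Hence $|\mathcal A|\le C$, with $C$ independent of $C_1$ and $S$ once $E$ is large. This closes the bootstrap for large $C_1$. On the polydisc, $h=m(\la_1)-m_*$ therefore satisfies
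\[
|h|\le C\eps\log(1/\eps).
\]

At the centre of the polydisc, $z$ is positive and increases with $\mu$. Moreover, $\mathcal A\ge c$ for $\mu\le E^{-2}$, because $T$ varies by $O(1/E)$ in that range. Hence
\[
-h\ge c\,\eps\log\frac1{SE^2\eps}\ge c'\eps\log\frac1\eps .
\]
Cauchy's estimates now give both bounds of the lemma. \qed

\end{document}
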